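# The Ding–Iohara–Miki vertex operator in arbitrary rank: a single-sum four-point function and crystal product formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Awata, Fujino and Ohkubo wrote the four-point function of the Ding–Iohara–Miki vertex operator as a sum over one partition, in rank N = 2 and at q = 0. We prove a formula with one partition for every rank and to all orders in q. At q = 0 we also evaluate all multi-point functions, on the sphere and on the torus and in every rank, as explicit products. The products come from a triangularity theorem, which also proves the "strange factorization formula" conjectured by those authors.

## 1. Setting and previous results

**Notation.** Put $\tau=t^{-1}$, $p=q\tau$ and $M=(1-q)(1-\tau)$. For a box $s=(i,j)$ let $\chi_s=q^{j-1}\tau^{i-1}$, and set $(x)_\lambda=\prod_{s\in\lambda}(1-x\chi_s)$. As in [Mac], $m_j(\lambda)$ is the multiplicity of the part $j$, $n(\lambda)=\sum(i-1)\lambda_i$, and $b_\lambda(\tau)=\prod_j(\tau;\tau)_{m_j(\lambda)}$.

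We write $P_\lambda,Q_\lambda$ for the Macdonald functions with parameters $(q,t)$, and $H_\lambda$ for the Hall–Littlewood $P$-function with parameter $\tau$. Square brackets denote plethystic substitution, with all parameters treated as variables. Thus $\operatorname{Exp}[a-b]=(1-b)/(1-a)$ for monomials $a,b$. A tuple $v$ also stands for the alphabet $\sum v_a$, and a bar inverts all variables. Parameters are generic throughout.

**The correlation functions.** Let $\mathcal F_u$, $u=(u_1,\dots,u_N)$, be the level $N$ Fock module of the Ding–Iohara–Miki algebra, with currents $X^{(i)}$, $1\le i\le N$. The vertex operator $\Phi(z):\mathcal F_u\to\mathcal F_v$ of [AFH, AFO] is defined by $\langle v|\Phi(z)|u\rangle=1$ and
$$(1-v_1\cdots v_Nz/y)\,X^{(i)}(y)\Phi(z)=(1-p^{-i}v_1\cdots v_Nz/y)\,\Phi(z)X^{(i)}(y).$$

For $N$-tuples of partitions $\boldsymbol\lambda=(\lambda^a)$ and $\boldsymbol\mu=(\mu^b)$, define
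$$\mathsf N(v,\boldsymbol\lambda|u,\boldsymbol\mu)=\prod_{a,b}\ \prod_{(i,j)\in\lambda^a}\Big(1-\frac{v_a}{u_b}q^{\lambda^a_i-j+1}\tau^{i-(\mu^b)'_j}\Big)\prod_{(i,j)\in\mu^b}\Big(1-\frac{v_a}{u_b}q^{j-\mu^b_i}\tau^{(\lambda^a)'_j-i+1}\Big),$$
$$T_q(v,\boldsymbol\lambda|u,\boldsymbol\mu)=\mathsf N(v,\boldsymbol\lambda|u,\boldsymbol\mu)\big/\mathsf N(u,\boldsymbol\mu|u,\boldsymbol\mu).$$

Take weights $u^0,\dots,u^{L+1}$, and put
$$U_k=\prod_au^k_a,\qquad \kappa_k=\frac{U_{k+1}}{U_k},\qquad x_k=\frac{U_{k-1}z_{k-1}}{U_{k+1}z_k}.$$
Fukuda, Ohkubo and Shiraishi [FOS, Theorem 1.2] proved the matrix element formula conjectured in [AFH]; see [Ne] for a geometric counterpart. It expresses the $(L+3)$-point function $Z_L=\langle u^{L+1}|\Phi(z_L)\cdots\Phi(z_0)|u^0\rangle$ as
$$Z_L=\sum_{\boldsymbol\lambda_1,\dots,\boldsymbol\lambda_L}\mathsf N(u^1,\boldsymbol\lambda_1|u^0,\emptyset)\prod_{k=1}^Lx_k^{|\boldsymbol\lambda_k|}\,T_q(u^{k+1},\boldsymbol\lambda_{k+1}|u^k,\boldsymbol\lambda_k),\tag{1}$$
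where $\boldsymbol\lambda_{L+1}=\emptyset$.

The torus $L$-point function is the corresponding graded trace, that is, the circular quiver series
$$Z_L^\circ=\sum_{\boldsymbol\lambda_1,\dots,\boldsymbol\lambda_L}\prod_{k=1}^Lx_k^{|\boldsymbol\lambda_k|}\,T_q(u^{k+1},\boldsymbol\lambda_{k+1}|u^k,\boldsymbol\lambda_k).\tag{2}$$
Here $\boldsymbol\lambda_{L+1}=\boldsymbol\lambda_1$, the $x_k$ are free variables, and $u^{L+1}=\theta u^1$ for a scalar $\theta$.

Every term of (1) and (2) is regular at $q=0$. We write $T,\tilde Z_L,\tilde Z_L^\circ$ for the values there, the *crystal limits*. For $L=1$ we write $(u,v,w)=(u^0,u^1,u^2)$, $x=x_1$ and $\kappa=\prod_a w_a/v_a$.

**Previous results.** The main theorem of [AFO], also in [O], states that for $N=2$
$$\tilde Z_1=\sum_\lambda x^{|\lambda|}\,\frac{\prod_{k=1}^{\ell(\lambda)}(1-t^{k-1}\kappa)}{t^{2n(\lambda)}b_\lambda(t^{-1})}.\tag{3}$$
Section 7 checks that their crystal operator is the limit used here. For general $N$, the best previous result I know is the expansion (1), which runs over $NL$ partitions.

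Rank one is completely understood, because $\Phi$ is then an explicit free-field exponential [AFH; AFO, §3.1]. Let
$$\mathsf e_\mu=t^{n(\mu)}P_\mu\Big/\prod_{(i,j)\in\mu}(1-q^{\mu_i-j+1}t^{\mu'_j-i}).$$
The case $N=1$ of [FOS, Theorem 1.2] (see also [CNO]) then reads
$$\operatorname{Exp}\Big[\frac{1-p\kappa}{1-q}X\Big]\,\mathsf e_\mu\Big[\kappa X+\frac{1-\kappa}{1-\tau}\Big]=\sum_\lambda T_q(\kappa,\lambda|1,\mu)\,\mathsf e_\lambda[X].\tag{4}$$

## 2. New results

**Theorem A (every rank, all orders in $q$).** For every $N\ge1$, as formal power series in $q$ and $x$,
$$\boxed{\,Z_1=\frac{(\kappa x;\tau)_\infty(q\kappa x;q)_\infty}{(x;\tau)_\infty(qx;q)_\infty}\;\frac1\Pi\sum_\lambda q^{|\lambda|}\frac{(x)_\lambda}{(px)_\lambda}\,P_\lambda\Big[\frac{w-v}{1-t}\Big]Q_\lambda\Big[\frac{\bar u-\bar v}{1-t}\Big]\,}$$
where $\lambda$ runs over single partitions and
$$\Pi=\operatorname{Exp}\Big[\frac{q(w-v)(\bar u-\bar v)}{(1-q)(1-t)}\Big].$$

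The term indexed by $\lambda$ is $O(q^{|\lambda|})$, so the sum converges $q$-adically. No absolute convergence is claimed.

Apart from $(\kappa x;\tau)_\infty/(x;\tau)_\infty$, the right side is a power series in $q$ and $qx$. Hence
$$Z_1=\frac{(\kappa x;\tau)_\infty}{(x;\tau)_\infty}\sum_{d\ge0}q^d\,r_d(x),$$
where $r_d$ is a *polynomial* of degree at most $d$, computed from the partitions of size at most $d$. For example,
$$r_0=1,\qquad r_1=x\Big(1-\kappa-\frac{\sum_a(w_a-v_a)\sum_a(u_a^{-1}-v_a^{-1})}{1-t}\Big).$$

Formula (3) is the case $N=2$, $d=0$. Indeed, its summand is $x^{|\lambda|}b_\lambda(\tau)H_\lambda[\frac{1-\kappa}{1-\tau}]H_\lambda[\frac1{1-\tau}]$, and the Cauchy identity sums these terms to $(\kappa x;\tau)_\infty/(x;\tau)_\infty$.

**Theorem B (every rank, any number of points, sphere and torus).** Put $\xi_k=\kappa_kx_k$ and $\xi_{[i,j]}=\xi_i\cdots\xi_j$. For all $N,L\ge1$,
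$$\tilde Z_L=\prod_{1\le i\le j\le L}\frac{(\xi_{[i,j]};\tau)_\infty}{(\xi_{[i,j]}/\kappa_j;\tau)_\infty}.$$
On the torus, extend $\xi_k$ periodically and put $\mathfrak q=\xi_{[1,L]}$. Then
$$\tilde Z_L^\circ=\prod_{r=0}^{N-1}\frac1{(\theta^{-r}\mathfrak q;\mathfrak q)_\infty}\ \prod_{j=1}^L\prod_{i=-\infty}^j\frac{(\xi_{[i,j]};\tau)_\infty}{(\xi_{[i,j]}/\kappa_j;\tau)_\infty}.$$

Theorem B follows from a statement about the crystal operator itself. Let $T$ act on finitely supported functions of $N$-tuples by
$$(Th)(\boldsymbol\lambda)=\sum_{\boldsymbol\mu}T(v,\boldsymbol\lambda|u,\boldsymbol\mu)\,h(\boldsymbol\mu).$$
The *shape* $\operatorname{sh}\boldsymbol\mu=\mu^1\cup\dots\cup\mu^N$ is the partition formed by all rows of $\boldsymbol\mu$. The rows of length $j$ give the alphabet
$$R_j=\{u_a\tau^{i-1}:\mu^a_i=j\}.$$

Let $\boldsymbol\alpha=(\alpha_1,\alpha_2,\dots)$ be a sequence of partitions, almost all empty, with all parts at most $N-1$. Define a partition $\sigma=\sigma(\boldsymbol\alpha)$ by $m_j(\sigma)=\ell(\alpha_j)$. Order the sequences $d(\boldsymbol\alpha)=(|\alpha_1|,|\alpha_2|,\dots)$ lexicographically. For a partition $\nu$, set
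$$h^u_{\nu,\boldsymbol\alpha}(\boldsymbol\mu)=\begin{cases}\prod_jH_{\alpha_j}(R_j)&\text{if }\operatorname{sh}\boldsymbol\mu=\nu\cup\sigma,\\0&\text{otherwise.}\end{cases}$$
Write $T^{(1)}_\kappa(\eta,\nu)=T(\kappa,\eta|1,\nu)$ for the rank-one kernel.

**Theorem C (triangularity).** The functions $h^u_{\nu,\boldsymbol\alpha}$ form a basis of the finitely supported functions. With $\kappa=\prod_av_a/u_a$,
$$Th^u_{\nu,\boldsymbol\alpha}=\sum_\eta T^{(1)}_\kappa(\eta,\nu)\prod_{j\geq 1}\big(\kappa\tau^{\eta'_j-\nu'_j}\big)^{\sigma'_{j+1}}\,h^v_{\eta,\boldsymbol\alpha}+\cdots,$$
where the omitted terms involve only $h^v_{\eta,\boldsymbol\beta}$ with $d(\boldsymbol\beta)<d(\boldsymbol\alpha)$. In particular, taking $\boldsymbol\alpha=\emptyset$,
$$\sum_{\operatorname{sh}\boldsymbol\mu=\nu}T(v,\boldsymbol\lambda|u,\boldsymbol\mu)=T^{(1)}_\kappa(\operatorname{sh}\boldsymbol\lambda,\nu).\tag{5}$$

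For $\boldsymbol\lambda=\emptyset$, formula (12) below evaluates the right side of (5) as
$$\kappa^{|\nu|-\ell(\nu)}\,t^{\sum_j\nu'_j\nu'_{j+1}}\,\frac{\prod_{k=1}^{\ell(\nu)}(1-t^{k-1}\kappa)}{b_\nu(t^{-1})}.$$
For $N=2$ this is the factorization formula conjectured in [AFO, §A.6]. (Their exponent $I_\nu$, as defined by leg lengths, equals $-\sum_j\nu'_j\nu'_{j+1}$. Their second expression for it omits the sign.)

To my knowledge, Theorems A–C are new for $N\ge2$, apart from the special case (3). Known ingredients are credited where they are used.

## 3. A residue lemma

Our identities are coefficientwise rational. We may therefore take $0<\tau<1$ generic, with either $0<q<1$ generic or $q=0$. Define
$$S(z)=\operatorname{Exp}[-Mz]=\frac{(1-z)(1-pz)}{(1-qz)(1-\tau z)},\qquad c=\frac{1-p}M,$$
$$\langle g\rangle_{n,\rho}=\frac{c^n}{n!}\oint_{|z_i|=\rho}g(z_1,\dots,z_n)\prod_{i\ne j}S(z_i/z_j)\prod_i\frac{dz_i}{2\pi\mathrm iz_i}.$$
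We omit $\rho$ when it is clear. Put $C_n=\langle1\rangle_n$ and $C(x)=\sum_nC_nx^n$.

Let $V=V_{\boldsymbol\lambda}=\sum_a\sum_{s\in\lambda^a}v_a\chi_s$ and $\mathsf N_{\boldsymbol\lambda}=\mathsf N(v,\boldsymbol\lambda|v,\boldsymbol\lambda)$. We use the standard character formula [NY, Theorem 2.11]:
$$1/\mathsf N_{\boldsymbol\lambda}=\operatorname{Exp}[pV\bar v+v\bar V-MV\bar V].\tag{6}$$

The next lemma is a form of Nekrasov's integral representation. A version without contributions from the origin is proved in [FM]. We need those contributions, so we give a full proof.

**Lemma 1.** Suppose that $p\rho<|v_a|<\rho$, that the $|v_a|$ are generic, and that $z^NG(z)$ is holomorphic on $|z|\le\rho$. Put
$$F(z)=\frac{G(z)}{\prod_a(1-v_a/z)(1-pz/v_a)}.$$
Then for every symmetric polynomial $f$,
$$\Big\langle f\prod_iF(z_i)\Big\rangle_{n,\rho}=\sum_{r=0}^n\big(\epsilon^rF(0)\big)^{n-r}C_{n-r}\sum_{|\boldsymbol\lambda|=r}\frac{f(V_{\boldsymbol\lambda},0^{n-r})\prod_{y\in V_{\boldsymbol\lambda}}G(y)}{\mathsf N_{\boldsymbol\lambda}}.$$
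If $q>0$, then $\epsilon=1$. If $q=0$, then $\epsilon=\tau^{-1}$ and the sum is restricted to tuples of one-column partitions.

*Proof.* Shrink the common radius. To cross a simple pole $y$ of $F$, move the variables one at a time from radius $|y|+\delta$ to $|y|-\delta$. For small $\delta$ no pole of $S$ is met. The function $F(z)S(z/y)S(y/z)$ is holomorphic near $|z|=|y|$, so the $n$ residues are equal. Together they contribute
$$c\lim_{z\to y}(1-y/z)F(z)\cdot\Big\langle f(y,\cdot)\prod_iF(z_i)S(z_i/y)S(y/z_i)\Big\rangle_{n-1,|y|}.$$
Continue shrinking in each term obtained.

Suppose residues have been taken at the points of $V_{\boldsymbol\lambda}$. Then $F$ has been replaced by
$$F_{\boldsymbol\lambda}(z)=F(z)\prod_{y\in V_{\boldsymbol\lambda}}S(z/y)S(y/z),$$
and the radius is at most $\rho$ and at most $|y|$ for every $y\in V_{\boldsymbol\lambda}$. For $q>0$ the product telescopes:
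$$F_{\boldsymbol\lambda}(z)=G(z)\prod_a\frac{\prod_{s\text{ removable from }\lambda^a}(1-pv_a\chi_s/z)\big(1-z/(v_a\chi_s)\big)}{\prod_{s\text{ addable to }\lambda^a}(1-v_a\chi_s/z)\big(1-pz/(v_a\chi_s)\big)}.$$

The poles $v_a\chi_s/p$ lie outside the contour. For $s=(1,1)$ this is the hypothesis on $\rho$. Otherwise $s$ has a left or upper neighbour $s'\in\lambda^a$, and $\chi_s/p>\chi_{s'}$.

For $q=0$ and $\lambda^a=(1^{k_a})$ we have instead
$$F_{\boldsymbol\lambda}(z)=G(z)\prod_a\frac{1-\tau^{1-k_a}z/v_a}{(1-v_a\tau^{k_a}/z)(1-\tau z/v_a)}.$$
The pole $v_a/\tau$ is absent if $k_a=0$, and lies outside the contour otherwise.

In both cases, every nonzero pole inside the contour is simple and adds a box. Boxes are added in decreasing order of modulus, so each tuple occurs exactly once.

Adding a box $s$ of weight $y$ changes the argument of Exp in (6) by
$$\big[(v-MV)/y+y(p\bar v-M\bar V)-1\big]+(1-M).$$
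Since $\operatorname{Exp}[1-M]=c$, this gives
$$c\lim_{z\to y}(1-y/z)F_{\boldsymbol\lambda}(z)=G(y)\,\mathsf N_{\boldsymbol\lambda}/\mathsf N_{\boldsymbol\lambda+s}.$$
For one-column tuples this identity specializes to $q=0$. The residues therefore multiply to $\prod_yG(y)/\mathsf N_{\boldsymbol\lambda}$.

Finally, let the remaining $n-r$ contours shrink to zero. The remaining integral tends to $f(V_{\boldsymbol\lambda},0^{n-r})F_{\boldsymbol\lambda}(0)^{n-r}C_{n-r}$. Since $S(0)S(\infty)=\epsilon$, we have $F_{\boldsymbol\lambda}(0)=\epsilon^rF(0)$. ∎

## 4. Proof of Theorem A

We show that the integral in Lemma 1, for any $N$, is a specialization of the kernel of one operator on ordinary symmetric functions. Take $q>0$ and define
$$\mathcal D(x)f[X]=\sum_nx^n\Big\langle f\big[X-(1-q)(z_1+\dots+z_n)\big]\prod_i\operatorname{Exp}[(1-\tau)X/z_i]\Big\rangle_n.$$
The integrals are taken term by term. Rotation invariance shows that $\mathcal D(x)$ preserves degree.

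These operators belong to the commutative family of [FHH], and I do not claim their diagonalization as new. We prove it in our normalization, using Macdonald's argument of self-adjointness and triangularity.

**Lemma 2.** We have
$$C(x)=\frac1{(x;\tau)_\infty(qx;q)_\infty},\qquad \mathcal D(x)P_\lambda=C(x)\frac{(x)_\lambda}{(px)_\lambda}P_\lambda.$$

*Proof.* Let $\Pi(X,Y)=\operatorname{Exp}[\frac{1-t}{1-q}XY]=\sum_\lambda P_\lambda[X]Q_\lambda[Y]$. Acting on $X$,
$$\frac{\mathcal D(x)\Pi(X,Y)}{\Pi(X,Y)}=\sum_nx^n\Big\langle\prod_i\operatorname{Exp}\big[(1-\tau)X/z_i+(t-1)Yz_i\big]\Big\rangle_n.\tag{7}$$
The substitution $z_i\mapsto\tau/z_i$ exchanges $X$ and $Y$. So $\mathcal D(x)$ is self-adjoint for Macdonald's scalar product [Mac, VI (2.13)].

Now set $X=v_1+\dots+v_N$, with $N$ arbitrary. Apply Lemma 1 with $G(z)=\prod_a(1-\tau v_a/z)(1-pz/v_a)$, so that $F(0)=\tau^N$. Since $G(\tau v_a)=0$, only one-row partitions $\lambda^a=(k_a)$ contribute. For these, $v-(1-q)V=\sum_aq^{k_a}v_a$. By (6), their weight is
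$$A_k(v)=\operatorname{Exp}\big[(1-\tau)(v-(1-q)V)\bar V\big]=\prod_{a,b}\prod_{i=0}^{k_b-1}\frac{1-\tau q^{k_a-i}v_a/v_b}{1-q^{k_a-i}v_a/v_b}.$$
We obtain the following identity, whose coefficients are rational in $v$:
$$\mathcal D(x)f(v)=C(\tau^Nx)\sum_{k\in\mathbb Z_{\ge0}^N}x^{|k|}A_k(v)\,f(q^{k_1}v_1,\dots,q^{k_N}v_N).$$

Each $A_k$ is a power series in the ratios $v_{a+1}/v_a$, with constant term $\prod_b\tau^{(b-1)k_b}(p;q)_{k_b}/(q;q)_{k_b}$. Hence $\mathcal D(x)$ is triangular on monomial symmetric functions in dominance order. By the $q$-binomial theorem, its diagonal entry at $\lambda$, for $N\ge\ell(\lambda)$, is
$$C(\tau^Nx)\prod_{b=1}^N\frac{(pq^{\lambda_b}\tau^{b-1}x;q)_\infty}{(q^{\lambda_b}\tau^{b-1}x;q)_\infty}.\tag{8}$$

For $\lambda=\emptyset$ this equals $\mathcal D(x)1=C(x)$. Thus (8) equals $C(x)(x)_\lambda/(px)_\lambda$. A self-adjoint triangular operator is diagonal in the orthogonal basis $P_\lambda$, which proves the second claim.

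For $N=1$ and $\lambda=\emptyset$, (8) gives $C(x)=C(\tau x)\operatorname{Exp}[x\frac{1-p}{1-q}]$. Therefore
$$C(x)=\operatorname{Exp}\Big[x\frac{1-p}M\Big]=\operatorname{Exp}\Big[\frac x{1-\tau}+\frac{qx}{1-q}\Big].\qquad∎$$

*Proof of Theorem A.* Take $G(z)=\prod_a(1-w_a/z)(1-pz/u_a)$. Then (1) reads
$$Z_1=\sum_{\boldsymbol\lambda}\frac{x^{|\boldsymbol\lambda|}}{\mathsf N_{\boldsymbol\lambda}}\prod_{y\in V_{\boldsymbol\lambda}}G(y).$$
Choose the $|v_a|$ close to $1$ and $\rho$ slightly larger. Since $F(0)=\kappa$, Lemma 1 gives
$$C(\kappa x)Z_1=\sum_nx^n\Big\langle\prod_i\operatorname{Exp}\big[(v-w)/z_i+p(\bar v-\bar u)z_i\big]\Big\rangle_{n,\rho}.\tag{9}$$
This is the right side of (7) at
$$X=t\,\frac{w-v}{1-t},\qquad Y=p\,\frac{\bar u-\bar v}{1-t}.$$
By Lemma 2, (7) agrees in each degree in $Y$ with
$$\frac{C(x)}{\Pi(X,Y)}\sum_\lambda\frac{(x)_\lambda}{(px)_\lambda}P_\lambda[X]Q_\lambda[Y].\tag{10}$$

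For fixed $\tau,u,v,w$, each integral in (9) is holomorphic in $q$ near $0$. Its expansion by degree in $Y$ converges uniformly there, and the term of degree $d$ is $O(q^d)$. Its Taylor series is therefore the $q$-adic sum of these terms. So (9) equals (10) as a formal series in $q$ and $x$. Using $tp=q$ and dividing by $C(\kappa x)$ gives the theorem. ∎

## 5. Proof of Theorem C

From now on $q=0$.

### The crystal kernel

Write $\mu=\operatorname{sh}\boldsymbol\mu$ and $\lambda=\operatorname{sh}\boldsymbol\lambda$. Put $y_{j,a}=u_a\tau^{(\mu^a)'_j}$, so that as alphabets
$$y_j=u-(1-\tau)\sum_{l\ge j}R_l.$$
Let $\hat y_j,\hat R_j$ be the same objects for $(v,\boldsymbol\lambda)$, and put
$$K_j=\prod_a\hat y_{j,a}/y_{j,a}=\kappa\tau^{\lambda'_j-\mu'_j}.$$

As $q\to0$, the first product in the definition of $\mathsf N$ tends to $1$. For the second product, consider $(i,j)\in\mu^b$ and put $z=u_b\tau^{i-1}$. This box contributes $K_j$ to $T$ if $j<\mu^b_i$. It contributes $\prod_a(1-\hat y_{j,a}/z)/(1-y_{j,a}/z)$ if $j=\mu^b_i$. Thus
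$$T(v,\boldsymbol\lambda|u,\boldsymbol\mu)=\prod_jK_j^{\mu'_{j+1}}\prod_{z\in R_j}\prod_a\frac{1-\hat y_{j,a}/z}{1-y_{j,a}/z}.\tag{11}$$
For $N=1$ this becomes
$$T^{(1)}_\kappa(\lambda,\mu)=\prod_jK_j^{\mu'_{j+1}}\frac{(\tau K_j;\tau)_{m_j(\mu)}}{(\tau;\tau)_{m_j(\mu)}}.\tag{12}$$

### Summing over the rows of one length

For a generic $N$-tuple $y$ and $k\in\mathbb Z_{\ge0}^N$, let $R(k)=\{y_a\tau^i:1\le a\le N,\ 0\le i<k_a\}$. Define
$$J_n(g)=\sum_{|k|=n}\frac{g(R(k))}{\prod_{z\in R(k)}\prod_a(1-y_a\tau^{k_a}/z)}.$$
The denominators are the $\mathsf N_{\boldsymbol\lambda}$ of Lemma 1 at $q=0$, with weights $y$.

We use the Hall–Littlewood Cauchy identity and orthogonality [Mac, III.4 and VI.9]:
$$\sum_\alpha b_\alpha(\tau)H_\alpha[X]H_\alpha[Y]=\operatorname{Exp}[(1-\tau)XY],\qquad
\big\langle H_\alpha(z)H_\beta(z^{-1})\big\rangle_n=\frac{\delta_{\alpha\beta}}{b_\alpha(\tau)(\tau;\tau)_{n-\ell(\alpha)}}.\tag{13}$$

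**Lemma 3.** Let $\hat y$ be any $N$-tuple, let $\gamma=\prod_a\hat y_a/y_a$, and let $\ell=\ell(\alpha)\le n$. Then
$$J_n\Big(H_\alpha(z)\prod_{i,a}(1-\hat y_a/z_i)\Big)=\frac{(\tau^{1-n}\gamma;\tau)_{n-\ell}}{(\tau;\tau)_{n-\ell}}\,H_\alpha\Big[\frac{y-\hat y}{1-\tau}\Big].$$

The case $\alpha=\emptyset$ is a form of Milne's fundamental theorem [Mi].

*Proof.* Call the left side $a_n$, so that $a_n=0$ for $n<\ell$. Apply Lemma 1 with $G=\prod_a(1-\hat y_a/z)$ and $f=H_\alpha$. Evaluating the integral and $C_{n-r}$ by (13) gives
$$\frac1{(\tau;\tau)_{n-\ell}}H_\alpha\Big[\frac{y-\hat y}{1-\tau}\Big]=\sum_{r=\ell}^n\frac{(\gamma\tau^{-r})^{n-r}}{(\tau;\tau)_{n-r}}\,a_r\qquad(n\ge\ell).$$
This unitriangular system determines the $a_n$.

For $N=1$ and $\alpha=\emptyset$, the sum $J_n$ has one term, so the solution is $(\tau^{1-n}\gamma;\tau)_n/(\tau;\tau)_n$. The general system is obtained from this one by replacing $(n,r,\gamma)$ with $(n-\ell,r-\ell,\gamma\tau^{-\ell})$ and scaling by $H_\alpha[\frac{y-\hat y}{1-\tau}]$. The formula follows. ∎

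**Lemma 4.** Let $f$ be a homogeneous symmetric polynomial in $n$ variables. There are symmetric polynomials $c_\beta(y)$, homogeneous of degree $\deg f-|\beta|$, such that
$$f(R(k))=\sum_{\beta_1\le N-1,\ \ell(\beta)\le n}c_\beta(y)H_\beta(R(k))\qquad\text{whenever }|k|=n.$$
In particular $c_\beta=0$ if $|\beta|>\deg f$.

*Proof.* For $\beta$ in the stated range, $(z_1\cdots z_n)^{N-1}H_\beta(z^{-1})$ is a polynomial. Apply Lemma 1 to its product with $f$, taking $G=z^{1-N}$. Now $F(0)=0$, so
$$J_n\big(f(z)H_\beta(z^{-1})\big)=\Big\langle f(z)H_\beta(z^{-1})\prod_{i,a}(1-y_a/z_i)^{-1}\Big\rangle_n.\tag{14}$$
Expanding in $y$ shows that (14) is a symmetric polynomial in $y$, homogeneous of degree $\deg f-|\beta|$.

Take $f=H_\alpha$, with $\alpha$ in the same range. The resulting matrix vanishes for $|\alpha|<|\beta|$. By (13), its blocks with $|\alpha|=|\beta|$ are diagonal with nonzero constant entries. So the matrix is invertible, and the $(\alpha,\beta)$ entry of its inverse is again a symmetric polynomial, homogeneous of degree $|\alpha|-|\beta|$.

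The functions $k\mapsto H_\alpha(R(k))$ are therefore independent. Their number, $\binom{n+N-1}n$, equals the number of $k$, so they form a basis. Applying the inverse matrix to (14) gives the coefficients $c_\beta$. ∎

### Proof of the theorem

A tuple $\boldsymbol\mu$ of shape $\mu$ amounts to an independent choice, for each $j$, of a vector $k_j=(m_j(\mu^a))_a$ with $|k_j|=m_j(\mu)$. The tuple $y_{j+1}$ depends only on $k_{j+1},k_{j+2},\dots$. With $y=y_{j+1}$ we have $R_j=R(k_j)$ and $y_{j,a}=y_a\tau^{k_{j,a}}$.

Fix the shapes $\mu$ and $\lambda$. Consider polynomials that are symmetric in each of the alphabets $R_j$ and $\hat R_j$, with $u,v$ regarded as constants. Give a monomial the multidegree $(d_1,d_2,\dots)$, where $d_j$ is its total degree in $R_j\cup\hat R_j$. Order multidegrees lexicographically.

*Step 1: the basis.* Given a polynomial in the $R_j$, apply Lemma 4 to $R_1$, then to $R_2$, and so on. At stage $j$, the coefficients $c_\beta(y_{j+1})$ involve only the $R_l$ with $l>j$. Each is either constant or accompanies a strict decrease of $d_j$. So, as a function on tuples of shape $\mu$, a polynomial of multidegree $d$ is a combination of the $h^u_{\nu,\boldsymbol\beta}$ with $d(\boldsymbol\beta)\le d$.

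For generic $u$ these polynomials separate the tuples of shape $\mu$, so they give all functions on this finite set. Hence the $h^u_{\nu,\boldsymbol\beta}$ with $\nu\cup\sigma(\boldsymbol\beta)=\mu$ span. Their number is $\prod_j\binom{m_j(\mu)+N-1}{N-1}$, which is the number of tuples. So they form a basis.

*Step 2: the action of $T$.* Let $\mu=\nu\cup\sigma$. Compute $Th^u_{\nu,\boldsymbol\alpha}$ from (11) by summing over $k_1$, then $k_2$, and so on. The $K_j$ depend only on the fixed shapes. Lemma 3 applies at stage $j$ with $y=y_{j+1}$, $\hat y=\hat y_j$ and $\gamma=K_j\tau^{m_j(\mu)}$. It replaces any factor $H_\beta(R_j)$ by
$$K_j^{\mu'_{j+1}}\frac{(\tau K_j;\tau)_{m_j(\mu)-\ell(\beta)}}{(\tau;\tau)_{m_j(\mu)-\ell(\beta)}}\;H_\beta\Big[\hat R_j+\sum_{l>j}(\hat R_l-R_l)+\frac{u-v}{1-\tau}\Big].$$
The last factor is $H_\beta(\hat R_j)$ plus terms of smaller multidegree. After all stages we obtain
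$$\prod_jK_j^{\nu'_{j+1}+\sigma'_{j+1}}\frac{(\tau K_j;\tau)_{m_j(\nu)}}{(\tau;\tau)_{m_j(\nu)}}\,H_{\alpha_j}(\hat R_j),\tag{15}$$
plus a polynomial in the $\hat R_j$ whose terms have multidegree less than $d(\boldsymbol\alpha)$. By Step 1, this remainder has the form required in the theorem.

The term (15) vanishes unless $m_j(\lambda)\ge\ell(\alpha_j)$ for all $j$, that is, unless $\lambda=\eta\cup\sigma$ for some $\eta$. In that case $K_j=\kappa\tau^{\eta'_j-\nu'_j}$, and (12) identifies (15) with the stated leading term. ∎

## 6. Proof of Theorem B

**Rank one.** By (4) at $q=0$, the kernel $T^{(1)}_{\kappa_k}(\lambda,\mu)x_k^{|\mu|}$ is the matrix, in the basis $\mathsf e_\mu$, of
$$f\longmapsto\operatorname{Exp}[X]\,f[\xi_k(X+s_k)],\qquad s_k=\frac{\kappa_k^{-1}-1}{1-\tau}.$$
Applying these operators in the order $k=1,\dots,L$ gives
$$f\longmapsto\operatorname{Exp}[g+aX]\,f[\xi_{[1,L]}X+b],\tag{16}$$
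where, with $\xi_{[L+1,L]}=1$,
$$g=\sum_{2\le i\le j\le L}\xi_{[i,j]}s_j,\qquad a=\sum_{i=2}^{L+1}\xi_{[i,L]},\qquad b=\sum_{j=1}^L\xi_{[1,j]}s_j.$$
Note also that
$$\operatorname{Exp}[\xi_{[i,j]}s_j]=\frac{(\xi_{[i,j]};\tau)_\infty}{(\xi_{[i,j]}/\kappa_j;\tau)_\infty}.\tag{17}$$

**The sphere.** At $q=0$ the first factor in (1) equals $1$. Applying (5) successively to $\boldsymbol\lambda_1,\dots,\boldsymbol\lambda_L$ shows that $\tilde Z_L$ equals the rank-one function with the same $\kappa_k$ and $x_k$.

That function is obtained by applying (16) to $f=\sum_\mu\mathsf e_\mu=\operatorname{Exp}[X]$ and setting $X=0$. The result is $\operatorname{Exp}[g+b]$, which by (17) is the claimed product.

**The torus in rank one.** In one variable,
$$\sum_{r\ge0}[y^r]\,e^{Ay}(\zeta y+B)^r=\frac{e^{AB/(1-\zeta)}}{1-\zeta}.$$
Apply this to each power sum. The trace of (16) is then
$$\frac1{(\mathfrak q;\mathfrak q)_\infty}\operatorname{Exp}\Big[g+\frac{ab}{1-\mathfrak q}\Big]=\frac1{(\mathfrak q;\mathfrak q)_\infty}\operatorname{Exp}\Big[\sum_{j=1}^L\sum_{i=-\infty}^j\xi_{[i,j]}s_j\Big].\tag{18}$$

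**The torus in rank $N$.** Compute the trace (2) in the bases of Theorem C. Each coefficient in $x_1,\dots,x_L$ is the trace of a product of finite matrices. No step increases $d(\boldsymbol\alpha)$, so only the displayed terms of Theorem C contribute, and $\boldsymbol\alpha$ is the same at every step.

For fixed $\boldsymbol\alpha$ we obtain (18) times three factors:

- The extra rows $\sigma$ contribute $(x_1\cdots x_L)^{|\sigma|}$.
- In the factors $\prod_j(\kappa_k\tau^{\eta'_j-\nu'_j})^{\sigma'_{j+1}}$, the powers of $\tau$ cancel around the circle. Since $\prod_k\kappa_k=\theta^N$, what remains is $\theta^{N(|\sigma|-\ell(\sigma))}$.
- Closing the circle contributes $\theta^{\sum_j|\alpha_j|}$, because $h^{\theta u}_{\nu,\boldsymbol\alpha}=\theta^{\sum_j|\alpha_j|}h^u_{\nu,\boldsymbol\alpha}$.

Since $\mathfrak q=\theta^Nx_1\cdots x_L$, each part $r$ of $\alpha_j$ has total weight $\mathfrak q^j\theta^{r-N}$. Summing over $\boldsymbol\alpha$ multiplies (18) by
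$$\prod_{j\ge1}\prod_{r=1}^{N-1}\frac1{1-\mathfrak q^j\theta^{r-N}}=\prod_{r=1}^{N-1}\frac1{(\theta^{-r}\mathfrak q;\mathfrak q)_\infty}.$$
Together with (17), this proves Theorem B. ∎

## 7. Agreement with the crystal operator of [AFO]

For $N=2$, [AFO] define $\tilde\Phi$ by the limits of the defining relations of $\Psi=\Phi(p^{3/2}z)$. We check that $\Psi$ does converge to $\tilde\Phi$.

By [AFO, §3.3], the operators $\hat X^{(1)}_n=p^{|n|/2}X^{(1)}_n$ and $\hat X^{(2)}_n=p^{n/2}X^{(2)}_n$ are regular at $p^{1/2}=0$, and their PBW vectors remain bases there. These vectors therefore span the lattices of regular bras and kets. The defining relations become
$$\big(\hat X^{(i)}_n+O(p)\hat X^{(i)}_{n-1}\big)\Psi=\Psi\big(\hat X^{(i)}_n-\varepsilon\,v_1v_2z\,\hat X^{(i)}_{n-1}\big),$$
where $\varepsilon=p$ if $i=1$ and $n\ge1$, and $\varepsilon=1$ otherwise.

The relations with $n\ge1$ determine $\Psi|u\rangle$, by induction on the degree of the bra. The relations with $n\le0$ then determine all matrix elements, by induction on the degree of the ket. Every coefficient in these recursions is regular. So $\lim\Psi$ exists and is the unique normalized solution $\tilde\Phi$ of the limiting relations.

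A common rescaling of the $z_k$ does not change (1). Hence for $N=2$ our $\tilde Z_L$ are exactly the correlation functions of $\tilde\Phi$. For $N\ge3$ we have taken the limit of the matrix elements directly, and no $q=0$ presentation of the algebra is needed or claimed.
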